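\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathcal P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Almost Periodicity of Subset Sums below Growth Rate Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A=\{a_1<a_2<\cdots\}\subseteq\N$, and let $\PP(A)$ be its set of finite subset sums. Ruzsa proved that $\PP(A)$ has a density when $a_{n+1}\leq2a_n$. We show that if $a_{n+1}/a_n$ tends to a limit smaller than $2$, then $\PP(A)$ is Besicovitch almost periodic, with all frequencies in the group
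\[
 \Bigl\{\theta\in\R/\Z:\ \sum_n\|a_n\theta\|<\infty\Bigr\}.
\]
Consequently, the subset sums of every tail of $A$ have density one if and only if this group is trivial. The constant $2$ is best possible. If the upper limit of the ratios is below the golden ratio, they need not converge. As an application, for all but countably many pairs $t>0$, $1<\alpha<2$, almost every positive integer not excluded by a congruence is a sum of distinct terms of $\lfloor t\alpha^n\rfloor$.
\end{abstract}
\tableofcontents

\section{Introduction}\label{sec:introduction}

For $A=\{a_1<a_2<\cdots\}\subseteq\N$, put
\[
 \PP(A):=\Bigl\{\sum_{a\in F}a:\ F\subseteq A\text{ finite}\Bigr\},
\]
so that $0\in\PP(A)$. The symbols $\underline d$, $\overline d$ and $d$ denote lower, upper and asymptotic density. We write $\|\theta\|$ for the distance from $\theta$ to $\Z$, and set $e(\theta):=e^{2\pi i\theta}$ and $\varphi:=(1+\sqrt5)/2$.

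With no restriction on growth, the density of $\PP(A)$ can behave arbitrarily. Hegyv\'ari \cite{Heg95} realized every admissible pair of lower and upper densities, and Hegyv\'ari, Pham and Xue \cite{HPX} recently determined the locally finite abelian groups with the same flexibility. Both papers originate in the following result \cite{Ruzsa91}.

\begin{theorem}[Ruzsa, 1991]\label{thm:ruzsa}
If $a_{n+1}\leq2a_n$ for all large $n$, then $d(\PP(A))$ exists.
\end{theorem}

This theorem does not describe $\PP(A)$, and it does not say when the density equals one. There is a classical obstruction. Define the group
\[
 H(A):=\Bigl\{\theta\in\R/\Z:\ \sum_{n\geq1}\|a_n\theta\|<\infty\Bigr\}.
\]
If $\theta\in H(A)$, then $\|x\theta\|$ is small for every subset sum $x$ of a distant tail of $A$. Rational $\theta$ give congruence obstructions. Irrational $\theta$ occur, for example, for the Fibonacci numbers.

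\begin{question}\label{q:main}
For which growth rates is $H(A)$ the only obstruction to representing almost every positive integer as a sum of distinct elements of $A$?
\end{question}

\subsection{Almost periodicity and the main results}

We show that this is the case at every growth rate below $2$. More precisely, $H(A)$ carries the entire spectrum of $\PP(A)$.

\begin{theorem}\label{thm:main}
Suppose that $A=\{a_1<a_2<\cdots\}\subseteq\N$ satisfies
\begin{equation}\label{eq:growth}
 \lim_{n\to\infty}\frac{a_{n+1}}{a_n}\ \text{ exists and is less than }2,
 \qquad\text{or}\qquad
 \limsup_{n\to\infty}\frac{a_{n+1}}{a_n}<\varphi .
\end{equation}
Then the limit
\[
 c(\theta):=\lim_{X\to\infty}\frac1X\sum_{x\in\PP(A),\ x<X}e(-x\theta)
\]
exists for every $\theta\in H(A)$, and
\begin{equation}\label{eq:parseval}
 d\bigl(\PP(A)\bigr)=\sum_{\theta\in H(A)}|c(\theta)|^2 .
\end{equation}
Thus, for every $\varepsilon>0$, there is a finite set $E\subseteq H(A)$ such that
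\begin{equation}\label{eq:besicovitch}
 \lim_{X\to\infty}\frac1X\sum_{0\leq x<X}
 \Bigl|\mathbf 1_{\PP(A)}(x)-\sum_{\theta\in E}c(\theta)e(x\theta)\Bigr|^2<\varepsilon .
\end{equation}
\end{theorem}

No rate of convergence is assumed in \eqref{eq:growth}, and no arithmetic condition is imposed on the limit. When $H(A)=\{0\}$, identity \eqref{eq:parseval} says that the density equals its own square. This gives an exact criterion.

\begin{corollary}\label{cor:criterion}
If $A$ satisfies \eqref{eq:growth}, then the following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_{a\in A}\|a\theta\|=\infty$ for every $\theta\in\R\setminus\Z$.
\item[(ii)] $d(\PP(A\setminus F))=1$ for every finite set $F$.
\end{enumerate}
Moreover, if $H(A)$ has finite order $g$, then $\PP(A)$ contains all positive integers in $\PP(A)+g\Z$ outside a set of density zero.
\end{corollary}

Both results fail at growth rate $2$, where Theorem~\ref{thm:ruzsa} still applies. The sequence $a_n=2^n+1$ is a counterexample; see Section~\ref{sec:examples}.

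A set $A$ is \emph{complete} if $\PP(A)$ contains all large integers. Erd\H{o}s conjectured that $\lfloor t\alpha^n\rfloor$ is complete for all $t>0$ and $1<\alpha<2$, and Graham \cite{Graham64} disproved this. We show that a density form of the conjecture holds throughout the original range, apart from congruence obstructions and countably many parameters.

\begin{theorem}\label{thm:geometric}
There is a countable set $\mathcal E\subseteq(0,\infty)\times(1,2)$ with the following property. Let $a_n=t\alpha^n+O(1)$, where $t>0$ and $1<\alpha<2$. Suppose that $(t,\alpha)\notin\mathcal E$, or that $\alpha$ is algebraic and is not a Pisot number. Then there is $g\in\N$ such that $\PP(A)$ contains all positive integers in $\PP(A)+g\Z$ outside a set of density zero.
\end{theorem}

For instance, for every $t>0$, the subset sums of $\lfloor t(3/2)^n\rfloor$ have density one as soon as a single term is odd.

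\subsection{Relation to previous work}

Condition (i) comes from the theory of complete sequences. Cassels \cite{Cassels60} proved that $A$ is complete if $|A\cap(X,2X]|/\log\log X\to\infty$ and $\sum_{a\in A}\|a\theta\|^2=\infty$ for all $\theta\notin\Z$. Erd\H{o}s conjectured that (i) suffices when $|A\cap(X,2X]|\to\infty$. Fan \cite{Fan26} proved this, requiring only a sufficiently large fixed number of elements in each dyadic interval.

Bergelson and Simmons \cite{BS17} gave a completeness criterion that uses three disjoint parts of $A$ whose subset sums have bounded gaps. Each such part has at least $\log_2X-O(1)$ elements up to $X$, so their criterion needs growth rate at most $2^{1/3}$. By the same count, a sequence with growth rate above $\sqrt2$ cannot be split into even two such parts. Corollary~\ref{cor:criterion} gives density one rather than completeness, but it reaches the threshold $2$.

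Erd\H{o}s and Graham \cite{EG80} discuss the completeness of $\lfloor t\alpha^n\rfloor$ in the smaller range $\alpha<\varphi$. Our results allow an exceptional set of density zero and do not decide completeness.

The proof uses one substantial outside result: Barge's theorem \cite{Barge18} that Pisot numbers are weakly finitary. It is needed only for Pisot limits in $[\varphi,2)$. Three further ideas have known sources. The recurrence for mirror lengths in Section~\ref{sec:convergent} is the one Fischler \cite{Fischler06} studied for words with many palindromic prefixes. The subdivision in Lemma~\ref{lem:pisot-period} adapts the overlap method of Solomyak \cite{Solomyak97}. The countability argument for Theorem~\ref{thm:geometric} follows Pisot \cite{Pisot38}.

\subsection{Outline of the proofs}

Write $S=\PP(A)$. We show that all subset sums of a distant tail of $A$ are approximate periods of $S$, with a uniform error. These sums have bounded gaps, and Theorem~\ref{thm:main} then follows from a short spectral argument.

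Below the golden ratio, we may delete every $L$-th term of a tail of $A$ and lose almost no density. Every sum of deleted terms is then an approximate period.

Above the golden ratio, deleting one term already opens a long gap. We prove instead that $a_n$ is a period of $S$ at scale $a_n$, with errors that are summable in $n$. A renewal estimate first shows that the local density of $S$ has summable fluctuations. It follows that each translate of $\PP(\{a_1,\ldots,a_{n-1}\})$ by a sum of later terms fills nearly all of $S$ in the interval it spans. In particular, $S$ has many nearly symmetric initial segments, which we call mirrors.

Two mirrors of almost equal length give a short period, and a short period of order $a_n$ makes $a_n$ itself a period. If there is no such short period, the mirror lengths are discrete and satisfy the mean-value equation of a random walk. This forces the growth rate to be a Pisot number, and Barge's theorem then gives the required contraction of errors.

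\subsection{Organization of the paper}

Section~\ref{sec:basic} contains two basic lemmas, and Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to a rigidity property. Sections~\ref{sec:golden} and~\ref{sec:convergent} establish this property in the two growth ranges. Section~\ref{sec:proofs} deduces the main results. Section~\ref{sec:examples} gives examples, and Section~\ref{sec:question} states the case left open.

\section{Basic lemmas for subset sums}\label{sec:basic}

Throughout, $S:=\PP(A)$, $s:=\mathbf 1_S$, $N(x):=|S\cap[0,x)|$, and
\[
 \sigma_n:=a_1+\cdots+a_{n-1},\qquad
 S_n:=\PP(\{a_1,\ldots,a_{n-1}\}),\qquad
 T_n:=\PP(\{a_n,a_{n+1},\ldots\}).
\]
Thus
\begin{equation}\label{eq:basic}
 S=S_n+T_n,\qquad S_n=\sigma_n-S_n,\qquad S\cap[0,a_n)\subseteq S_n .
\end{equation}

\begin{lemma}\label{lem:gaps}
Let $b_1<b_2<\cdots$ be a finite or unbounded sequence of positive reals with $b_i\leq g+\sum_{j<i}b_j$ for every $i$. Then consecutive subset sums differ by at most $g$. The hypothesis holds with $g=b_1$ if $b_{i+1}\leq2b_i$ for every $i$.
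\end{lemma}

\begin{proof}
The subset sums of $b_1,\ldots,b_{i-1}$ run from $0$ to $\sum_{j<i}b_j$. Their translate by $b_i$ begins at most $g$ after this endpoint, so the first assertion follows by induction. For the second, write $b_i-b_1=\sum_{j<i}(b_{j+1}-b_j)$.
\end{proof}

The next lemma is a weighted form of Theorem~\ref{thm:ruzsa}, which is the case $\theta=0$.

\begin{lemma}\label{lem:means}
Suppose that $a_{n+1}\leq2a_n$ for all large $n$, and let $\theta\in H(A)$. Then $c(\theta)$ exists, and
\begin{equation}\label{eq:local-means}
 \lim_{L\to\infty}\limsup_{X\to\infty}\frac1X\sum_{0\leq x<X}
 \Bigl|\frac1L\sum_{x\leq y<x+L}s(y)e(-y\theta)-c(\theta)\Bigr|=0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\zeta\in\mathbb C$ with $|\zeta|\leq1$, and put $h(x):=s(x)\bigl(1+\operatorname{Re}(\zeta e(-x\theta))\bigr)\in[0,2]$. By \eqref{eq:basic},
\[
 h(t+y)\geq h(y)-\varepsilon_n\qquad(t\in T_n,\ 0\leq y<a_n),
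\]
where $\varepsilon_n:=2\pi\sum_{i\geq n}\|a_i\theta\|\to0$. Let $u$ be the upper limit of the averages of $h$ on $[0,X)$. Let $w\leq u$ be the lower limit of its averages on arbitrary intervals of nonnegative integers, as their length tends to infinity.

Given $\varepsilon>0$, choose $C$ such that the sum of $h$ on every such interval $I$ is at least $(w-\varepsilon)|I|-C$. Take a large $X$ for which the average on $[0,X)$ is at least $u-\varepsilon$, and let $a_{n-1}<X\leq a_n$. By Lemma~\ref{lem:gaps}, $T_n$ has gaps at most $2X$. It therefore contains a sequence whose gaps lie in $[X,3X]$. If $t<t'$ are consecutive terms, then
\[
 \sum_{t\leq x<t'}h(x)\geq(u-\varepsilon-\varepsilon_n)X+(w-\varepsilon)(t'-t-X)-C .
\]
Hence $w\geq w+(u-w)/3-\varepsilon-\varepsilon_n-C/X$. Letting $X\to\infty$ and then $\varepsilon\to0$ gives $u=w$.

Thus $h$ has mean $u$. Its averages on the intervals $[x,x+L)$ have mean $u$ and are uniformly at least $u-o(1)$ as $L\to\infty$. Their mean absolute deviation from $u$ therefore tends to zero. Linear combinations of the cases $\zeta=0,1,i$ give the lemma.
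\end{proof}

\section{Reduction to rigidity}\label{sec:reduction}

We call $A$ \emph{rigid} if
\[
 \Delta_n:=\sup_{t\in T_n}\overline d\bigl(\{x\geq0:\ s(x+t)\neq s(x)\}\bigr)\longrightarrow0
 \qquad(n\to\infty).
\]

\begin{proposition}\label{prop:reduction}
If $A$ is rigid and $a_{n+1}\leq2a_n$ for all large $n$, then the conclusions of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
Choose $X_k\to\infty$ along which all correlations of $s$ converge. Herglotz's theorem gives a positive measure $\nu$ on $\R/\Z$, of total mass $d(S)$, with
\[
 \lim_{k\to\infty}\frac1{X_k}\sum_{0\leq x<X_k}s(x+t)s(x)=\int e(t\theta)\,d\nu(\theta)\qquad(t\in\Z).
\]
In particular,
\begin{equation}\label{eq:spectral}
 \int|1-e(t\theta)|^2\,d\nu(\theta)\leq\Delta_n\qquad(t\in T_n).
\end{equation}

By Wiener's lemma, the Fourier coefficients of the continuous part of $\nu$ tend to zero along a set of density one. For large $n$, the set $T_n$ has bounded gaps, so it meets that set infinitely often. By \eqref{eq:spectral}, the continuous part has mass at most $\Delta_n/2$. Hence $\nu$ is purely atomic.

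Let $\theta$ be an atom. By \eqref{eq:spectral}, there is $n$ such that $\|t\theta\|<1/4$ for all $t\in T_n$. For $i\geq n$, write $a_i\theta\equiv\epsilon_i\pmod1$ with $|\epsilon_i|<1/4$. The partial sums of the positive $\epsilon_i$ stay below $1/4$, since the first exception would lie in $[1/4,1/2)$. The negative $\epsilon_i$ are treated in the same way. Thus $\theta\in H(A)$.

Finally, for $\theta\in H(A)$, equation \eqref{eq:local-means} gives
\[
 \nu(\{\theta\})
 =\lim_{L\to\infty}\lim_{k\to\infty}\frac1{X_k}\sum_{0\leq x<X_k}
 \Bigl|\frac1L\sum_{0\leq l<L}s(x+l)e(-l\theta)\Bigr|^2
 =|c(\theta)|^2 .
\]
This proves \eqref{eq:parseval}. The limit in \eqref{eq:besicovitch} equals $d(S)-\sum_{\theta\in E}|c(\theta)|^2$, so the last assertion follows.
\end{proof}

\section{Subset sums below the golden ratio}\label{sec:golden}

\begin{proposition}\label{prop:golden}
If $\limsup a_{n+1}/a_n<\varphi$, then $A$ is rigid.
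\end{proposition}

\begin{proof}
Choose $1<\rho<\varphi$ with $a_{i+1}\leq\rho a_i$ for all large $i$. Since $\rho(\rho-1)<1$, there is $L$ with $\rho^{-2}+\cdots+\rho^{-L}\geq1$. For large $n$, put
\[
 C_n:=\{a_{n+L},a_{n+2L},\ldots\},\qquad
 B_n:=\{a_n,a_{n+1},\ldots\}\setminus C_n,\qquad
 U_n:=S_n+\PP(B_n).
\]

The set $B_n$ satisfies the hypothesis of Lemma~\ref{lem:gaps} with $g=a_n$. For $a_i$ with $i<n+L$, this follows from the last assertion of that lemma. For $i>n+L$, only one of $a_{i-L},\ldots,a_{i-1}$ has been deleted, and the others have sum at least $(\rho^{-2}+\cdots+\rho^{-L})a_i\geq a_i$.

Hence $\PP(B_n)$ contains a sequence with gaps between $\sqrt{a_n}$ and $a_n+\sqrt{a_n}$. Put $\delta:=d(S)$. If $t<t'$ are consecutive terms, then \eqref{eq:basic} gives
\[
 |U_n\cap[t,t')|\geq N\bigl(\min\{t'-t,a_n\}\bigr)\geq(\delta-o(1))(t'-t),
\]
uniformly as $n\to\infty$. Therefore $\varepsilon_n:=\delta-\underline d(U_n)\to0$.

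For $t\in\PP(C_n)$, both $S$ and $S-t$ have density $\delta$ and contain $U_n$. Their symmetric difference has upper density at most $2\varepsilon_n$. Since
\[
 T_{n+L}=\PP(C_n)+\cdots+\PP(C_{n+L-1}),
\]
we obtain $\Delta_{n+L}\leq2(\varepsilon_n+\cdots+\varepsilon_{n+L-1})\to0$.
\end{proof}

\section{Subset sums with convergent ratios}\label{sec:convergent}

This section treats the remaining growth rates.

\begin{proposition}\label{prop:convergent}
If $a_{n+1}/a_n\to\alpha$ with $3/2<\alpha<2$, then $A$ is rigid.
\end{proposition}

We keep this hypothesis throughout the section. Fix $n_0$ with $3/2\leq a_{n+1}/a_n\leq2$ for $n\geq n_0$, and note that
\[
 \frac{\sigma_n}{a_n}\longrightarrow\lambda:=\frac1{\alpha-1}\in(1,2).
\]

A sequence of finite sets $E_n\subseteq\Z$, defined for large $n$, is \emph{negligible} if $\sum_n|E_n|/a_n<\infty$. An identity depending on $n$ and an integer variable holds \emph{essentially} if its exceptional sets are negligible. Negligibility is preserved by finite unions and by fixed shifts of the index. It is also preserved when $E_n$ is replaced by boundedly many translates or reflections of $E_n$.

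\subsection{Summable fluctuations of the density}

Let $n\geq n_0$. Starting from $[0,X)$, repeatedly cut any interval of length $x\in(a_i,a_{i+1}]$, where $i\geq n$, into a left part of length $a_i$ and a right part of length $x-a_i\leq a_i$. The final intervals have length at most $a_n$. We call them the \emph{pieces of level $n$}. A piece is \emph{full} if it has length $a_n$, and \emph{short} otherwise.

\begin{lemma}\label{lem:pieces}
If $X\geq a_n$, there are at most three times as many short pieces as full pieces.
\end{lemma}

\begin{proof}
A short piece is the right part of an interval that was cut. Assign it to the leftmost piece of that interval, which is full. The cut intervals with a given leftmost piece form a chain. Except for the largest, they have lengths $a_{n+1},a_{n+2},\ldots$. For $i\geq n+3$, the right part of an interval of length $a_i$ has length $a_i-a_{i-1}\geq a_{n+2}/2>a_n$, so it is not a short piece. Each full piece thus receives at most three short pieces.
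\end{proof}

\begin{lemma}\label{lem:renewal}
There is an absolute constant $\kappa>0$ with the following property. Let $j\geq n_0$, and let $F:\N\to\R$ satisfy $0\leq F(x)\leq\gamma x$ for $x\leq a_j$ and
\begin{equation}\label{eq:renewal}
 F(x)=F(a_i)+F(x-a_i)\qquad(a_i<x\leq a_{i+1},\ i\geq j).
\end{equation}
Put $f(x):=F(x)/x$. Then $f(x)\geq f(a_j)/4$ for $x\geq a_j$, and
\[
 |f(x)-f(y)|\leq\gamma(a_j/u)^\kappa\qquad(x,y\geq u>0).
\]
\end{lemma}

\begin{proof}
Let $n\geq j$ and $x\geq a_n$. By \eqref{eq:renewal}, $f(x)$ is an average of the values of $f$ at the lengths of the level-$n$ pieces of $[0,x)$, weighted by length. By Lemma~\ref{lem:pieces}, the length $a_n$ has weight at least $1/4$, and the lengths below $2^{-l}a_n$ have total weight at most $3\cdot2^{-l}$. Taking $n=j$ proves the first assertion and shows that $0\leq f\leq\gamma$ everywhere.

Let $\Omega(u)$ be the oscillation of $f$ on the integers $x\geq u$. The required bound is clear for $u\leq a_j$. Otherwise, choose $n\geq j$ with $u/2<a_n\leq u$. When we compare the averages for $f(x)$ and $f(y)$, a weight $1/4$ at $a_n$ cancels. Thus
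\[
 f(x)-f(y)=\tfrac34\,\mathbb E\bigl(f(X)-f(Y)\bigr)
\]
for random lengths $X,Y$ with $\mathbb P(\min\{X,Y\}<2^{-l}a_n)\leq8\cdot2^{-l}$. It follows that
\[
 \Omega(u)\leq\tfrac34\,\Omega(2^{-8}u)+6\sum_{l\geq7}2^{-l}\,\Omega(2^{-l-2}u).
\]
The coefficients on the right have sum $27/32$. We may therefore choose $\kappa>0$ with
\[
 \tfrac34\,2^{8\kappa}+6\sum_{l\geq7}2^{-l+(l+2)\kappa}\leq1 .
\]
Induction over dyadic ranges of $u$ gives $\Omega(u)\leq\gamma(a_j/u)^\kappa$.
\end{proof}

\begin{lemma}\label{lem:copies}
Fix $M\geq1$. For $0\leq y\leq\sigma_n$, the identities
\[
 s(y)=s(\sigma_n-y),\qquad s(t+y)=s(y)\quad\text{for all }t\in T_n\cap[0,Ma_n]
\]
hold essentially.
\end{lemma}

\begin{proof}
We write $N$ as a sum of solutions of \eqref{eq:renewal}. Let $F_{n_0}:=N$ on $[1,a_{n_0}]$ and $\gamma_{n_0}:=1$. For $j>n_0$, let $F_j:=0$ on $[1,a_{j-1}]$ and
\[
 F_j(x):=N(x)-N(a_{j-1})-N(x-a_{j-1})\qquad(a_{j-1}<x\leq a_j).
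\]
This counts the elements of $S\cap[a_{j-1},x)$ outside $a_{j-1}+S_{j-1}$, so it is nonnegative and nondecreasing. Put $\gamma_j:=F_j(a_j)/a_{j-1}$, and extend every $F_j$ beyond $a_j$ by \eqref{eq:renewal}. Induction on $x$ gives
\[
 N(x)=\sum_{j\geq n_0}F_j(x).
\]

By Lemma~\ref{lem:renewal}, $F_j(x)\geq\gamma_jx/8$ for $j>n_0$ and $x\geq a_j$. Since $N(x)\leq x$, we conclude that $\sum_j\gamma_j<\infty$. Let $\xi_n$ be the oscillation of $N(x)/x$ on the integers in $[a_n/2,(M+3)a_n]$. The same lemma gives
\[
 \xi_n\leq\sum_{j\leq n+O_M(1)}\gamma_j(2a_j/a_n)^\kappa ,
\]
and hence $\sum_n\xi_n<\infty$.

For large $n$ we have $a_n/2<\sigma_n/2<a_n$. By \eqref{eq:basic}, $|S_n|=2N(\lceil\sigma_n/2\rceil)+O(1)$. Let $t\in T_n\cap[0,Ma_n]$, so that $t=0$ or $t\geq a_n$. The set $S\cap[t,t+\sigma_n]$ contains $t+S_n$, and the number of its other elements is
\[
 N(t+\sigma_n+1)-N(t)-2N(\lceil\sigma_n/2\rceil)+O(1)=O_M(\xi_na_n+1).
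\]
There are $O_M(1)$ choices of $t$. Hence, essentially, $s(t+y)=\mathbf 1_{S_n}(y)$ for all of them. Both identities follow, the first by the symmetry of $S_n$.
\end{proof}

\subsection{Periods and mirrors}

Let $R:=\Z[z,z^{-1}]$. For $p=\sum_jp_jz^j\in R$ and large $n$, put
\[
 p[n]:=\sum_jp_ja_{n+j}.
\]
For $\pi=1/(z-1)+p$, put $\pi[n]:=\sigma_n+p[n]$. For an expression $q$ of either kind,
\[
 (zq)[n]=q[n+1],\qquad q[n]=(q(\alpha)+o(1))a_n .
\]

We call $p\in R$ a \emph{period} if, for every fixed $M$, the identity $s(x+p[n])=s(x)$ holds essentially for $x,\,x+p[n]\in[0,Ma_n]$. The periods form an ideal $\Lambda$ of $R$. Indeed, they are preserved by negation and by multiplication by $z^{\pm1}$. To add two periods, apply the larger of the two shifts first, so that the intermediate point is nonnegative.

Our aim is to prove that $1\in\Lambda$. Put $K:=\{p\in R:\ p(\alpha)=0\}$.

\begin{lemma}\label{lem:short-period}
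If $\Lambda\not\subseteq K$, then $1\in\Lambda$.
\end{lemma}

\begin{proof}
Multiplying an element of $\Lambda\setminus K$ by a suitable $\pm z^{-j}$, we obtain $p\in\Lambda$ with $0<p(\alpha)<1$. Write $x\in[0,Ma_n]$ as $y+kp[n]$, where $0\leq y<p[n]<\sigma_n$ and $k$ is bounded. Essentially,
\[
 s(x)=s(y)=s(y+a_n)=s(x+a_n).
\]
The outer equalities use the periods $kp$, and the middle one is Lemma~\ref{lem:copies}.
\end{proof}

A \emph{mirror} is an element $\pi\in1/(z-1)+R$ such that $\pi(\alpha)>0$ and $s(y)=s(\pi[n]-y)$ holds essentially for $0\leq y\leq\pi[n]$. Its \emph{length} is $\pi(\alpha)$. By Lemma~\ref{lem:copies}, $1/(z-1)$ is a mirror. Multiplication by $z^{\pm1}$ preserves mirrors.

\begin{lemma}\label{lem:mirrors}
Let $\pi,\pi'$ be mirrors of lengths $\ell\leq\ell'$, and put $c_0:=(\lambda-1)/(\alpha\lambda)$.
\begin{enumerate}
\item[(i)] If $\ell<\ell'<2\ell$, then $2\pi-\pi'$ is a mirror.
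\item[(ii)] If $\ell'<(1+c_0)\ell$, then $\pi'-\pi\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $u:=\pi[n]$ and $u':=\pi'[n]$. For $0\leq y\leq2u-u'$, we have essentially
\[
 s(y)=s(u-y)=s(u'-u+y)=s(2u-u'-y).
\]

For (ii), multiply both mirrors by a power of $z$ so that $\lambda\leq\ell<\alpha\lambda$. Then $\ell'-\ell<\lambda-1$. For large $n$, both $\pi[n]$ and $\pi'[n]$ exceed $a_n$, and
\[
 d_n:=|\pi'[n]-\pi[n]|\leq\sigma_n-a_n .
\]
Composing the two reflections shows that $s(y)=s(y+d_n)$ holds essentially for $0\leq y<a_n$. By Lemma~\ref{lem:gaps}, every $x\in[0,Ma_n]$ has the form $t+y$ with $t\in T_n$ and $0\leq y<a_n$. Since $y+d_n\leq\sigma_n$, Lemma~\ref{lem:copies} gives, essentially,
\[
 s(x)=s(y)=s(y+d_n)=s(x+d_n).\qedhere
\]
\end{proof}

\subsection{The Pisot alternative}

Recall that a Pisot number is a real algebraic integer greater than $1$ whose other conjugates lie in the open unit disc.

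\begin{lemma}\label{lem:pisot}
If $\Lambda\subseteq K$, then $\alpha$ is a Pisot number and $\Lambda=K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mirrors}(ii), distinct mirror lengths have ratio at least $1+c_0$, and mirrors of equal length are congruent modulo $\Lambda$. The set of lengths is invariant under multiplication by $\alpha^{\pm1}$. It is therefore an increasing sequence $(\ell_i)_{i\in\Z}$ with $\ell_0=\lambda$ and $\ell_{i+k}=\alpha\ell_i$ for some $k\geq1$. Choose mirrors $\pi_i$ of length $\ell_i$ with $\pi_0=1/(z-1)$ and $\pi_{i+k}=z\pi_i$.

Since $\ell_{i+1}\leq\alpha\ell_i<2\ell_i$, Lemma~\ref{lem:mirrors}(i) gives an index $\psi(i)<i$ such that
\begin{equation}\label{eq:mirror-recurrence}
 2\ell_i=\ell_{i+1}+\ell_{\psi(i)},\qquad
 2\pi_i\equiv\pi_{i+1}+\pi_{\psi(i)}\pmod\Lambda .
\end{equation}
We have $\psi(i+k)=\psi(i)+k$, so we may fix $D\geq k$ with $i-\psi(i)\leq D$ for all $i$. The differences $b_i:=\pi_i-\pi_{i-1}\in R$ satisfy
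\[
 b_{i+1}\equiv b_{\psi(i)+1}+\cdots+b_i\pmod\Lambda .
\]
Applying this recurrence for $i=0,\ldots,k-1$ defines an integer $D\times D$ matrix $B$ with
\[
 z\mathbf b\equiv B\mathbf b\pmod\Lambda,\qquad\mathbf b:=(b_{1-D},\ldots,b_0)^{\mathsf T}.
\]
Put $\chi(z):=\det(zI-B)$. Then $\chi b_i\in\Lambda$ for $-D<i\leq0$. Since $b_{1-k}+\cdots+b_0=z^{-1}$ is a unit, $\chi\in\Lambda$. In particular, $\chi(\alpha)=0$.

We claim that the other $D-1$ roots of $\chi$ lie in the open unit disc. Consider the complex sequences $(u_i)_{i\geq-D}$ satisfying
\begin{equation}\label{eq:harmonic}
 u_{-D}=0,\qquad 2u_i=u_{i+1}+u_{\psi(i)}\quad(i\geq0).
\end{equation}
Such a sequence is determined by the vector $\mathbf w\in\mathbb C^D$ of its first $D$ differences. The vector of $D$ differences ending at index $jk$ is $B^j\mathbf w$.

Run the random walk that moves from $i$ to $i+1$ or $\psi(i)$ with equal probabilities, and stop it when it becomes negative. By \eqref{eq:mirror-recurrence}, the values $\ell_i$ along the walk form a positive martingale. This martingale converges, so the walk almost surely stops, at a point of $[-D,-1]$. Prescribe $u_{1-D},\ldots,u_{-1}$ freely, and let $u_i$ be the expected value of $u$ at the stopping point of the walk started at $i$. This gives a $(D-1)$-dimensional space of bounded solutions of \eqref{eq:harmonic}.

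Every bounded solution converges. To see this, let $i\geq j\geq2D$. Stopping the walk when it first reaches an index at most $j$ expresses $u_i$ as an average of the $u_h$ with $j-D<h\leq j$. By repeated use of \eqref{eq:harmonic}, each such $u_h$ is an average of values at indices at least $j-2D$, in which $u_j$ has weight at least $2^{-D}$. Therefore
\[
 \sup_{i,i'\geq j}|u_i-u_{i'}|\leq(1-2^{-D})\sup_{i,i'\geq j-2D}|u_i-u_{i'}| ,
\]
and the sequence is Cauchy. Hence $B^j\mathbf w\to0$ on a subspace of dimension $D-1$, which proves the claim.

It follows that $\alpha$ is a Pisot number. Let $P$ be its minimal polynomial. The quotient $\chi/P$ is a monic integer polynomial with all roots in the open unit disc, so it is a power of $z$. Thus $P\in\Lambda$, and $K=PR\subseteq\Lambda$.
\end{proof}

We now use the following result \cite{Barge18}.

\begin{theorem}[Barge]\label{thm:barge}
Let $\beta$ be a Pisot number. For every positive $r\in\Z[\beta^{-1}]$ and every $\varepsilon>0$, there are $u,u'\geq0$ with finite greedy $\beta$-expansions such that $r=u-u'$ and $u'<\varepsilon$.
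\end{theorem}

Let $\mathcal D_l$ be the set of subset sums of $z^{-1},\ldots,z^{-l}$. If $\alpha<2$ is a Pisot number, then $\Z[\alpha]\subseteq\Z[\alpha^{-1}]$, and the greedy digits are $0$ and $1$. Applying Theorem~\ref{thm:barge} to $|r|$ with $\varepsilon=1-|r|$, we obtain
\begin{equation}\label{eq:weakly-finitary}
 r\in\Z[\alpha],\ |r|<1
 \quad\Longrightarrow\quad
 r=u(\alpha)-u'(\alpha)\ \text{ for some $l$ and some }u,u'\in\mathcal D_l .
\end{equation}

\begin{lemma}\label{lem:pisot-period}
If $\alpha$ is a Pisot number and $K\subseteq\Lambda$, then $1\in\Lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the set of polynomials in $\Z[z]$ with coefficients in $[-2,2]$, and put
\[
 \mathcal F:=\{q(\alpha):\ q\in\mathcal Q\}\cap[-\lambda,\lambda].
\]
Its elements are algebraic integers of $\mathbb Q(\alpha)$ with uniformly bounded conjugates, so $\mathcal F$ is finite. For $r\in\mathcal F$, fix $q_r\in\mathcal Q$ with $q_r(\alpha)=r$, taking $q_0=0$. Put $\eta:=(\lambda-1)/7$ and
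\[
 E_n(r):=\bigl\{y:\ y,\,y+q_r[n]\in[\eta a_n,(\lambda-\eta)a_n],\ s(y)\neq s(y+q_r[n])\bigr\}.
\]
Note that $E_n(0)=\varnothing$. We shall show that $\mu_n:=\max_{r\in\mathcal F}|E_n(r)|/a_n$ is summable.

\textsc{Step 1: Charts.}
Let $q\in\mathcal Q$ and $l\geq0$. A \emph{chart of depth $l$} for $q$ consists of a real interval $I$ and Laurent polynomials $t,t'$, with coefficients in $\{0,1\}$ and exponents at least $-l$, such that $q':=z^l(q+t-t')\in\mathcal Q$ and
\[
 \alpha^l\bigl(I-t(\alpha)\bigr)\subseteq[3\eta,\lambda-3\eta],\qquad
 \alpha^l\bigl(I+q(\alpha)-t'(\alpha)\bigr)\subseteq[3\eta,\lambda-3\eta].
\]
Its \emph{offset} is $r':=q'(\alpha)\in\mathcal F$. For each fixed chart, we claim that
\begin{equation}\label{eq:chart}
 \#\{y\in\Z\cap a_nI:\ s(y)\neq s(y+q[n])\}\leq|E_{n-l}(r')|+\epsilon_na_n,
 \qquad\sum_n\epsilon_n<\infty .
\end{equation}
Indeed, put $w:=y-t[n]$, so that $y+q[n]=t'[n]+w+q'[n-l]$. For large $n$, both $w$ and $w+q'[n-l]$ lie in $[2\eta a_{n-l},(\lambda-2\eta)a_{n-l}]$. We also have $t[n],t'[n]\in T_{n-l}$ and $q'-q_{r'}\in K\subseteq\Lambda$. Together with Lemma~\ref{lem:copies}, this gives essentially
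\[
 s(y)=s(w),\qquad s(y+q[n])=s(w+q'[n-l])=s(w+q_{r'}[n-l]).
\]
The last two arguments differ by $o(a_n)$. Hence, outside a negligible set, every $y$ counted in \eqref{eq:chart} has $w\in E_{n-l}(r')$. This proves the claim.

\textsc{Step 2: Charts of offset zero cover almost everything.}
Fix $r\in\mathcal F$, and let $J$ be the compact interval of all real $y$ with $y,\,y+r\in[\eta/2,\lambda-\eta/2]$. By Lemma~\ref{lem:gaps},
\begin{equation}\label{eq:net}
 \{\alpha^lt(\alpha):\ t\in\mathcal D_l\}\ \text{ runs from $0$ to $\lambda\alpha^l-\lambda$ with gaps at most }1 .
\end{equation}
Given $y\in J$ and a large $l$, we can thus choose $t,t'\in\mathcal D_l$ such that $\alpha^l(y-t(\alpha))$ and $\alpha^l(y+r-t'(\alpha))$ lie in $[0,1)$. Their difference
\[
 r':=\alpha^l\bigl(r+t(\alpha)-t'(\alpha)\bigr)
\]
belongs to $\mathcal F\cap(-1,1)$. By \eqref{eq:weakly-finitary}, $r'=u(\alpha)-u'(\alpha)$ with $u,u'\in\mathcal D_{l_0}$, where $l_0$ depends only on the finite set $\mathcal F$. The polynomials $t+z^{-l}u'$ and $t'+z^{-l}u$ then form a chart for $q_r$, of depth $l+l_0$ and offset zero, on the open interval
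\[
 t(\alpha)+\alpha^{-l}u'(\alpha)+\alpha^{-l-l_0}(3\eta,\lambda-3\eta).
\]
This interval has length at least $\alpha^{-l-l_0}$ and lies within $O(\alpha^{-l})$ of $y$. By the Lebesgue density theorem, the open charts of offset zero cover almost all of $J$.

\textsc{Step 3: Contraction.}
Choose finitely many of these charts so that the uncovered part of $J$ has measure less than $\eta/8$. This part is a finite union of intervals. For every large $L$, it is covered by at most $\alpha^L/4$ intervals $I\subseteq J$ of length at most $\eta\alpha^{-L}$.

Each such $I$ carries a chart of depth $L$ for $q_r$. To find $t$, take the largest element $h=\alpha^Lt(\alpha)$ of the set \eqref{eq:net}, with $l=L$, such that $h\leq\alpha^L\inf I-3\eta$. If $h$ is not the last element of that set, then
\[
 \alpha^L\sup I-h\leq1+4\eta=\lambda-3\eta .
\]
If it is the last element, the same bound follows from $\sup I\leq\lambda-\eta/2$ once $\alpha^L\geq6$. Choose $t'$ for $I+r$ in the same way.

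Fix one $L$ that works for all $r\in\mathcal F$. For large $n$, we have $E_n(r)\subseteq a_nJ$ and $a_{n-L}\leq2\alpha^{-L}a_n$. Summing \eqref{eq:chart} over the chosen charts gives
\[
 \mu_n\leq\tfrac12\mu_{n-L}+\epsilon_n',\qquad\sum_n\epsilon_n'<\infty .
\]
Hence $\sum_n\mu_n<\infty$.

\textsc{Step 4: Conclusion.}
Cover $[1,M]$ by finitely many subintervals of length at most $\eta$. The subset sums of $1,\alpha,\alpha^2,\ldots$ have gaps at most $1$. As in Step~3, each subinterval therefore carries a chart of depth $0$ for $q=1$; here $1+t-t'\in\mathcal Q$ automatically. By \eqref{eq:chart} and the summability of $\mu_n$, the identity $s(x+a_n)=s(x)$ holds essentially for $a_n\leq x\leq Ma_n$. For $0\leq x\leq a_n$, it holds essentially by Lemma~\ref{lem:copies}. Thus $1\in\Lambda$.
\end{proof}

\subsection{From local periods to rigidity}

\begin{proof}[Proof of Proposition~\ref{prop:convergent}]
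Lemmas~\ref{lem:short-period}, \ref{lem:pisot} and~\ref{lem:pisot-period} together show that $1\in\Lambda$. Hence the sets
\[
 Y_m:=\{0\leq y\leq4a_m:\ s(y+a_m)\neq s(y)\}
\]
are negligible.

Let $n$ be large, let $t=\sum_{i\in F}a_i\in T_n$, and choose $k$ larger than $n$ and all elements of $F$. For $0\leq x<a_k$ and $n\leq m\leq k$, let $r_m(x)$ be the distance from $x$ to the left endpoint of its level-$m$ piece of $[0,a_k)$. Then
\[
 r_k(x)=x,\qquad 0\leq r_m(x)<a_m,\qquad r_{m+1}(x)-r_m(x)\in\{0,a_m\}.
\]
Put $t_m:=\sum_{i\in F,\,i<m}a_i\leq\sigma_m\leq2a_m$ and $w_m:=r_m(x)+t_m$. Then
\[
 w_n=r_n(x),\qquad w_k=x+t,\qquad w_m<3a_m,\qquad w_{m+1}-w_m\in\{0,a_m,2a_m\}.
\]

If $s(w_{m+1})\neq s(w_m)$, then $w_m$ or $w_m+a_m$ lies in $Y_m$. This leaves at most $2|Y_m|$ possible values of $r_m(x)$. By Lemma~\ref{lem:pieces}, there are at most $4a_k/a_m$ pieces of level $m$, and each value occurs at most once in each piece. Therefore
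\[
 \#\{0\leq x<a_k:\ s(x+t)\neq s(r_n(x))\}\leq8a_k\sum_{m\geq n}\frac{|Y_m|}{a_m}.
\]
The same bound holds with $t$ replaced by $0$. Comparing the two and using $a_k\leq2a_{k-1}$, we get
\[
 \Delta_n\leq32\sum_{m\geq n}\frac{|Y_m|}{a_m}\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:geometric}, and Corollary \ref{cor:criterion}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $3/2<\varphi$, every sequence satisfying \eqref{eq:growth} is covered by Proposition~\ref{prop:golden} or Proposition~\ref{prop:convergent}. It is therefore rigid, and Proposition~\ref{prop:reduction} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
Deleting finitely many terms affects neither \eqref{eq:growth} nor $H(A)$. If $H(A)=\{0\}$, then \eqref{eq:parseval} shows that $\delta:=d(\PP(A\setminus F))$ satisfies $\delta=\delta^2$. Lemma~\ref{lem:gaps} gives $\delta>0$, so $\delta=1$.

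Conversely, let $0\neq\theta\in H(A)$. For large $n$, every $t\in T_n$ has $\|t\theta\|<\|\theta\|/2$. Then $T_n$ contains no two consecutive integers, and (ii) fails.

If $H(A)$ has order $g$, then $H(A)=g^{-1}\Z/\Z$, so there is $m$ with $g\mid a_n$ for all $n\geq m$. The set $A':=\{a_n/g:\ n\geq m\}$ satisfies \eqref{eq:growth} and has $H(A')=\{0\}$. Hence $T_m$ contains almost all positive multiples of $g$. The last assertion follows from $S=S_m+T_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
Let $\mathcal E$ be the set of pairs $(t,\alpha)$ for which some sequence $a_n=t\alpha^n+O(1)$ has $H(A)$ infinite. By Corollary~\ref{cor:criterion}, it suffices to show that $\mathcal E$ is countable and that every algebraic $\alpha$ occurring in it is a Pisot number.

Take such a sequence. The group $H(A)$ contains elements of arbitrarily large or infinite order. We represent $\theta\in H(A)$ by a real number, and write $p_n$ for a nearest integer to $a_n\theta$.

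There is $Q\in\N$ with $|a_{n+2}-a_{n+1}^2/a_n|\leq Q$ for all $n$. Choose $\theta\in H(A)$ and a rational $\varepsilon>0$ such that $\|k\theta\|>2\varepsilon$ for $1\leq k\leq2Q$. We have $p_{n+1}/a_{n+1}=\theta+o(1/a_n)$. Thus, for large $n$, the term $a_{n+2}$ is the only integer $b$ with
\[
 |b-a_{n+1}^2/a_n|\leq Q,\qquad\|bp_{n+1}/a_{n+1}\|<\varepsilon ,
\]
and $p_{n+2}$ is the nearest integer to $bp_{n+1}/a_{n+1}$. The sequence is therefore determined by finitely many rational numbers. It determines $(t,\alpha)$ in turn, so $\mathcal E$ is countable.

Now let $\alpha$ be algebraic, with minimal polynomial $P\in\Z[z]$ of degree $d$. The integers $P[n]$ are bounded, and $\|P[n]\theta\|\to0$ for all $\theta\in H(A)$. Taking $\theta$ of large order shows that $P[n]=0$ for all $n$ from some index $m$ on. Hence $a_n=\operatorname{Tr}(\xi\alpha^n)$ for $n\geq m$, where $0\neq\xi\in\mathbb Q(\alpha)$. All the numbers $\xi\alpha^n$ with $n\geq m$ lie in the lattice dual to $\Z+\Z\alpha+\cdots+\Z\alpha^{d-1}$, so $\alpha$ is an algebraic integer. Since $a_n-t\alpha^n$ is bounded, its other conjugates have modulus at most $1$.

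Suppose that $\alpha$ is not a Pisot number. Then it is a Salem number, so it is a unit of degree $d\geq4$ with exactly one conjugate in the open unit disc. Let $\theta\in H(A)$. Since $p_n-a_n\theta\to0$, the integers $p_n$ eventually satisfy the same recurrence, and $p_n=\operatorname{Tr}(\xi'\alpha^n)$ for some $\xi'\in\mathbb Q(\alpha)$. The same convergence gives $\tau(\xi'/\xi)=\theta$ for each of the $d-1$ embeddings $\tau$ with $|\tau(\alpha)|\geq1$. As $d-1>d/2$, this forces $\theta$ to be rational. Its denominator divides all large $a_n$. Since $P(0)=\pm1$, running the recurrence backwards shows that the denominator divides $a_m$. Thus $H(A)$ is finite, a contradiction.
\end{proof}

\section{Some examples}\label{sec:examples}

\subsection{Growth rate two}

Let $a_n=2^n+1$. Since $2a_n-a_{n+1}=1$, the group $H(A)$ is trivial, and $\PP(A)$ has a positive density $\delta$. At most $2^{n-1}$ subset sums lie below $a_n$, so $\delta\leq1/2$. Thus \eqref{eq:parseval} and Corollary~\ref{cor:criterion} both fail for this sequence.

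\subsection{Powers of \texorpdfstring{$3/2$}{3/2}}

Let $t>0$, and let $A$ be the set of positive values of $\lfloor t(3/2)^n\rfloor$, $n\geq0$. For large $n$,
\[
 2a_{n+1}-3a_n\in\{-1,0,1,2\}.
\]
This expression is nonzero infinitely often, since otherwise some term would be divisible by every power of $2$. Hence $H(A)\subseteq\{0,1/2\}$, and Corollary~\ref{cor:criterion} gives
\[
 d\bigl(\PP(A)\bigr)=
 \begin{cases}
 1,&\text{if $A$ contains an odd number},\\
 1/2,&\text{otherwise}.
 \end{cases}
\]
The second case occurs exactly when $t/2$ is a $Z$-number in the sense of Mahler \cite{Mahler68}. Mahler's conjecture that no such numbers exist is therefore equivalent to the assertion that $d(\PP(A))=1$ for every $t>0$.

\section{An open question}\label{sec:question}

Between the golden ratio and $2$, our proof needs the ratios to converge. Convergence makes the set of mirror lengths self-similar, and it supplies the fixed base to which Theorem~\ref{thm:barge} is applied. We have not been able to remove this assumption.

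\begin{question}
Do the conclusions of Theorem~\ref{thm:main} hold whenever $\limsup a_{n+1}/a_n<2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Barge18} M. Barge, The Pisot conjecture for $\beta$-substitutions, \emph{Ergodic Theory Dynam. Systems} \textbf{38} (2018), 444--472.

\bibitem{BS17} V. Bergelson and D. Simmons, New examples of complete sets, with connections to a Diophantine theorem of Furstenberg, \emph{Acta Arith.} \textbf{177} (2017), 101--131.

\bibitem{Cassels60} J. W. S. Cassels, On the representation of integers as the sums of distinct summands taken from a fixed set, \emph{Acta Sci. Math. (Szeged)} \textbf{21} (1960), 111--124.

\bibitem{EG80} P. Erd\H{o}s and R. L. Graham, \emph{Old and New Problems and Results in Combinatorial Number Theory}, Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.

\bibitem{Fan26} S. Fan, Strongly complete sets and a conjecture of Erd\H{o}s, preprint, 2026.

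\bibitem{Fischler06} S. Fischler, Palindromic prefixes and episturmian words, \emph{J. Combin. Theory Ser. A} \textbf{113} (2006), 1281--1304.

\bibitem{Graham64} R. L. Graham, On a conjecture of Erd\H{o}s in additive number theory, \emph{Acta Arith.} \textbf{10} (1964), 63--70.

\bibitem{Heg95} N. Hegyv\'ari, Note on a problem of Ruzsa, \emph{Acta Arith.} \textbf{69} (1995), 113--119.

\bibitem{HPX} N. Hegyv\'ari, T. Pham and B. Xue, Subset-sum density realization in locally finite abelian groups, arXiv:2609.14630, 2026.

\bibitem{Mahler68} K. Mahler, An unsolved problem on the powers of $3/2$, \emph{J. Austral. Math. Soc.} \textbf{8} (1968), 313--321.

\bibitem{Pisot38} C. Pisot, La r\'epartition modulo $1$ et les nombres alg\'ebriques, \emph{Ann. Scuola Norm. Sup. Pisa} (2) \textbf{7} (1938), 205--248.

\bibitem{Ruzsa91} I. Z. Ruzsa, The density of the set of sums, \emph{Acta Arith.} \textbf{58} (1991), 169--172.

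\bibitem{Solomyak97} B. Solomyak, Dynamics of self-similar tilings, \emph{Ergodic Theory Dynam. Systems} \textbf{17} (1997), 695--738.

\end{thebibliography}

\end{document}
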